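\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\roman*)$,leftmargin=3em}

\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^\s}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp solvability with a fractional nonlinearity]{Sharp solvability conditions for an elliptic problem with fractional nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the classical solvability of the Dirichlet problem for $-\Delta u+|\Ds u|^{p-1}\Ds u=f$, for every $p>0$. Existence was known for $1\le p<1/\s$. For $p\ge1/\s$ and the same class of data, we show that it persists exactly when the boundary datum is the trace, in the sense of averages, of the exterior one. We also find the growth threshold for general monotone nonlinearities and the whole range of powers that admit large solutions. Our main tool is an interior bound for the fractional Laplacian which is independent of the nonlinearity.
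\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^N$ be a bounded domain of class $C^2$, $\s\in(0,1)$, and $p>0$. This paper is concerned with the problem
\begin{equation}\label{prob}
\left\{\begin{aligned}
-\Delta u+\big|\Ds u\big|^{p-1}\Ds u&=f&&\text{in }\Omega\\
u&=g&&\text{on }\partial\Omega\\
u&=h&&\text{in }\R^N\setminus\overline\Omega,
\end{aligned}\right.
\end{equation}
in which
\[
\Ds u(x):=c_{N,\s}\pv\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2\s}}\,dy
\]
is the fractional Laplacian, normalized so as to have symbol $|\xi|^{2\s}$. Each of the two operators comes with its own Dirichlet condition, and the question is to what extent the two conditions can be imposed independently. Let $\delta:=\dist(\cdot,\R^N\setminus\Omega)$. A jump between $g$ and $h$ makes the nonlinear term as large as $\delta^{-2\s p}$, and the Laplacian can absorb such a singularity only if $\s p<1$.

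Problem \eqref{prob} was introduced by Abatangelo and Cozzi \cite{AC}. Their main result \cite[Theorem 1.1]{AC} states that, if $1\le p<1/\s$, it has a unique classical solution for every continuous $g$, bounded $h$, and locally H\"older continuous $f$ with
\begin{equation}\label{ACf}
\delta^{2-\alpha}f\in L^\infty(\Omega)\quad\text{for some }\alpha>0.
\end{equation}
For $p\ge1/\s$ they showed that there is no solution if $f=0$, $h\le0$, and $\max g>0$ \cite[Theorem 1.3]{AC}. The linear case $p=1$ has by now a rich theory, for which we refer to Biagi, Dipierro, Valdinoci, and Vecchi \cite{BDVV} and to Abatangelo, Affili, and Cozzi \cite{AAC}. On the other hand, we know of no existence theorem for $p\ge1/\s$, not even for $g=h=0$ and smooth $f$. In that range the nonlocal term is no longer of lower order, and the interpolation argument of \cite{AC} fails also in the interior of $\Omega$.

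\subsection{Main results}

We always assume that $g\in C^0(\partial\Omega)$, $h\in L^\infty(\R^N\setminus\overline\Omega)$, and that $f$ is locally H\"older continuous in $\Omega$. We call \eqref{prob} \emph{solvable} if it has a solution in
\[
\X:=L^\infty(\R^N)\cap C^2(\Omega)\cap C^0(\overline\Omega).
\]
By comparison, such a solution is unique. We say that $h$ has \emph{mean trace} $\Tr h:\partial\Omega\to\R$ if
\[
\lim_{r\downarrow0}\ \sup_{z\in\partial\Omega}\bigg|\fint_{B_r(z)\setminus\overline\Omega}h-\Tr h(z)\bigg|=0.
\]
A mean trace is continuous, being a uniform limit of continuous functions. It is the usual trace if $h$ is continuous up to $\partial\Omega$, but it also exists for oscillating data such as $\sin(1/\dist(\cdot,\Omega))$. For $\beta\in(-1,0]$, we set
\[
\kappa_\beta:=\pi^{-1}\,\Gamma(1+\beta)\,\Gamma(2\s-\beta)\sin\big(\pi(\s-\beta)\big).
\]

\begin{theorem}[Solvability in the critical and supercritical regimes]\label{thm:super}
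Let $p\ge1/\s$.
\begin{enumerate}
\item If $\delta^{2\s p}f\to0$ at $\partial\Omega$, and in particular if \eqref{ACf} holds, then \eqref{prob} is solvable if and only if $h$ has mean trace $g$.
\item More generally, let $\delta^{2\s p}f$ extend continuously to $\overline\Omega$, with boundary values $f_0$. Then \eqref{prob} is solvable if and only if $h$ has a mean trace and
\[
\kappa_0\,(g-\Tr h)=\operatorname{sgn}(f_0)\,|f_0|^{1/p}\quad\text{on }\partial\Omega.
\]
\item Let $f$ have arbitrary growth and let \eqref{prob} be solvable with data $(f,g_1,h_1)$. Then it is solvable with data $(f,g,h)$ if and only if $h-h_1$ has mean trace $g-g_1$.
\end{enumerate}
\end{theorem}

Together with \cite[Theorem 1.1]{AC}, part $i)$ decides solvability for all the exponents and data of that paper. No smallness is required: the only obstruction is an incompatibility between $g$ and $h$.

The proof rests on the following estimate. Let $L^1_\s$ be the space of functions that are integrable on $\R^N$ against $(1+|x|)^{-N-2\s}$, and put
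\[
T(u;x,r):=\|u\|_{L^\infty(B_r(x))}+r^{2\s}\int_{\R^N\setminus B_r(x)}\frac{|u(y)|}{|x-y|^{N+2\s}}\,dy.
\]

\begin{proposition}[Interior estimate]\label{prop:int}
Let $K\ge0$ and $u\in L^1_\s\cap C^2(B_r(x))$ satisfy
\[
\min\big\{-r^2\Delta u,\ r^{2\s}\Ds u\big\}\le K\quad\text{in }B_r(x).
\]
Then $r^{2\s}\Ds u(x)\le C\big(K+T(u;x,r)\big)$, with $C$ depending only on $N$ and $\s$.
\end{proposition}

When applied to \eqref{prob}, this uses nothing about the nonlinearity except its sign. We prove it in Section \ref{sec:est} by evaluating the identity $(-\Delta)^{1-\s}\Ds u=-\Delta u$ at a weighted maximum of $\Ds u$. That identity was exploited by Silvestre \cite{S} in the obstacle problem, and our lower bound at the maximum point is a localized variant of the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Bernstein-type bounds on ordinary derivatives, for other equations of mixed order, are due to Cabr\'e, Dipierro, and Valdinoci \cite{CDV}.

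Below the critical power, we identify the admissible right-hand sides. Let $\X_0$ consist of the functions of $\X$ that vanish in $\R^N\setminus\Omega$, and let
\[
\mathcal P:=\{-\Delta v|_\Omega:\ v\in\X_0\}
\]
be the set of sources for which the Poisson problem is classically solvable.

\begin{theorem}[Solvability in the subcritical regime]\label{thm:sub}
Let $0<p<1/\s$ and let $\delta^2f$ be bounded from below or from above. Then \eqref{prob} is solvable if and only if $f\in\mathcal P$. For every $p\in(1,1/\s)$, this equivalence fails if the one-sided bound is dropped.
\end{theorem}

This contains both \cite[Theorem 1.1]{AC} and the non-existence result \cite[Theorem 1.4]{AC} for $f\ge c\,\delta^{-2}$, and it covers every $f$ of one sign. For instance, if $f=m(\delta)$ with $m\ge0$ non-increasing, the condition is $\int_0^1t\,m(t)\,dt<\infty$; see Lemma \ref{lem:poisson} and Corollary \ref{cor:crit}.

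It is remarked in \cite[Section 8]{AC} that the power can be replaced by monotone functions with the same growth. We can in fact allow any growth, and locate the exact threshold.

\begin{theorem}[General nonlinearities]\label{thm:gen}
Let $\Phi:\R\to\R$ be non-decreasing and locally H\"older continuous, with $\Phi(0)=0$, and set
\[
I_\pm:=\int_1^\infty\frac{|\Phi(\pm t)|}{t^{1+1/\s}}\,dt.
\]
Let $f\in\mathcal P$ with $\delta^2f\in L^\infty(\Omega)$, as is the case under \eqref{ACf}. Consider problem \eqref{prob} for the equation
\begin{equation}\label{eqPhi}
-\Delta u+\Phi\big(\Ds u\big)=f.
\end{equation}
\begin{enumerate}
\item If $I_+$ and $I_-$ are finite, the problem is solvable for all $g$ and $h$.
\item If $h$ has a mean trace, the problem is solvable if and only if
\[
\big(I_+<\infty\ \text{ or }\ g\le\Tr h\text{ on }\partial\Omega\big)\quad\text{and}\quad\big(I_-<\infty\ \text{ or }\ g\ge\Tr h\text{ on }\partial\Omega\big).
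\]
\end{enumerate}
\end{theorem}

The conditions in these three theorems are shown to be sufficient in Section \ref{sec:ex} and necessary in Section \ref{sec:nonex}.

Section \ref{sec:large} is devoted to \emph{large solutions}, that is, to solutions $u\in L^1(\R^N)\cap C^2(\Omega)$ of
\begin{equation}\label{large}
\left\{\begin{aligned}
-\Delta u+\big|\Ds u\big|^{p-1}\Ds u&=0&&\text{in }\Omega\\
u&=+\infty&&\text{on }\partial\Omega\\
u&=0&&\text{in }\R^N\setminus\overline\Omega,
\end{aligned}\right.
\end{equation}
the boundary condition being a limit from inside $\Omega$. Let
\[
p_*:=\frac{3-\s}{1+\s}\in\Big(1,\frac1\s\Big)\qquad\text{and}\qquad\gamma(p):=-\frac{2(1-\s p)}{p-1}.
\]
For $p_*<p<1/\s$, a large solution with $u\le C\delta^{\gamma(p)}$ is constructed in \cite[Theorem 1.5]{AC}. A matching lower bound and uniqueness are left open in \cite[Section 8]{AC}.

\begin{theorem}[Large solutions]\label{thm:large}
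Problem \eqref{large} has a solution if and only if $p>p_*$. Moreover:
\begin{enumerate}
\item If $p>p_*$, then for every positive $\phi\in C^0(\partial\Omega)$ there is a solution with $\delta(x)^{1-\s}u(x)\to\phi(z)$ as $\Omega\ni x\to z\in\partial\Omega$.
\item If $p_*<p<1/\s$ and $\gamma=\gamma(p)$, then every solution satisfies
\[
\liminf_{\delta\to0}\delta^{-\gamma}u\ge A_*:=\big(\gamma(\gamma-1)\kappa_\gamma^{-p}\big)^{1/(p-1)}.
\]
Exactly one solution is $o(\delta^{\s-1})$, and for this one $\delta^{-\gamma}u\to A_*$ at $\partial\Omega$.
\end{enumerate}
\end{theorem}

Thus the rate found in \cite{AC} is exact, whereas uniqueness fails. The solutions in $i)$ behave like the large $\s$-harmonic functions of \cite{A,DQT}. A similar coexistence of two rates was found by Chen, Felmer, and Quaas \cite{CFQ} for semilinear fractional equations. Large solutions for linear mixed operators with an absorption term depending on $u$ have recently been studied in \cite{MP}.

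\subsection{Notation}

We abbreviate $L:=\Ds$ and $\Phi_p(t):=\operatorname{sgn}(t)|t|^p$, and write $S_t:=\{x\in\Omega:\delta(x)<t\}$. The letter $\Phi$ always denotes a function as in the first sentence of Theorem \ref{thm:gen}. For functions on $\Omega$, the symbol $o(\cdot)$ refers to the uniform limit $\delta\to0$. Positive constants $c$ and $C$ may vary from one occurrence to the next. We denote by $\psi_{g,h}\in\X$ the function that is harmonic in $\Omega$, equal to $g$ on $\partial\Omega$, and equal to $h$ outside $\overline\Omega$. Results of \cite{AC} and \cite{FR} are numbered as in the arXiv versions.

\section{Estimates for the fractional Laplacian}\label{sec:est}

We need two known facts. First, if $\theta\in(0,1)$, $1+\theta>2\s$, and $B'\Subset B$ are balls, then
\begin{equation}\label{holder}
\|Lu\|_{C^{0,\eps}(B')}\le C\big(\|u\|_{C^{1,\theta}(B)}+\|u\|_{L^1_\s}\big)
\end{equation}
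for some $\eps>0$; this follows from \cite[Propositions 2.5 and 2.6]{S} and a cut-off. Secondly, for $e\in\R^N\setminus\{0\}$ and $\beta\in(-1,0]$,
\begin{equation}\label{half}
L(x\cdot e)_+^\beta=\kappa_\beta|e|^{2\s}(x\cdot e)^{\beta-2\s}\quad\text{in }\{x\cdot e>0\},
\end{equation}
where $t_+^\beta:=0$ for $t\le0$. This is \cite[Lemma 2.3]{FR} combined with Euler's reflection formula. Note that $\kappa_{\s-1}=0$ and that $\kappa_\beta>0$ for $\beta\in(\s-1,0]$.

\subsection{Interior estimates}

\begin{proof}[Proof of Proposition \ref{prop:int}]
By scaling, let $x=0$, $r=4$, and $K+T(u;0,4)\le1$. Multiplying $u$ by a cut-off that equals $1$ in $B_2$ and is supported in $B_3$ leaves $\Delta u$ unchanged in $B_1$ and changes $Lu$ there by at most $C$. Mollifying the resulting $C^2_c$ function changes both quantities by an arbitrarily small amount, uniformly. Hence we may assume that
\begin{equation}\label{reduced}
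u\in C_c^\infty(\R^N),\qquad|u|\le1,\qquad\min\{-\Delta u,w\}\le C\ \text{ in }B_1,\quad\text{where }w:=Lu.
\end{equation}
We have to bound $w(0)$, which we suppose positive. The function $w$ and its derivatives are bounded and integrable, so the Fourier transform gives $(-\Delta)^{1-\s}w=-\Delta u$. Moreover, as $L$ is symmetric,
\begin{equation}\label{dual}
\Big|\int w(x_0+y)k(y)\,dy\Big|\le\|Lk\|_{L^1(\R^N)}<\infty\quad\text{for all }k\in W^{2,1}(\R^N),\ x_0\in\R^N.
\end{equation}

Let $x_0\in B_1$ maximize $(1-|x|^2)^{2\s}w(x)$ over $\overline{B_1}$. Set $W:=w(x_0)>0$, $R:=(1-|x_0|^2)/4$, and
\[
\varphi(y):=\bigg(\frac{1-|x_0|^2}{1-|x_0+y|^2}\bigg)^{2\s}\quad\text{for }y\in B_R.
\]
Since $R\le1-|x_0+y|^2\le6R$ in $B_R$, there we have
\[
\varphi(0)=1,\qquad\varphi\ge4/9,\qquad|D^2\varphi|\le CR^{-2},\qquad w(x_0+y)\le W\varphi(y).
\]
Fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Split the kernel $k(y)=c_{N,1-\s}|y|^{-N-2+2\s}$ of $(-\Delta)^{1-\s}$ into $k_1:=k\,\zeta(\cdot/R)$ and $k_2:=k-k_1$. Then
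\[
-\Delta u(x_0)=\int\big(W-w(x_0+y)\big)k_2\,dy+W\pv\!\int(1-\varphi)k_1\,dy+\int\big(W\varphi-w(x_0+y)\big)k_1\,dy.
\]
By \eqref{dual} and scaling, the first term is at least $-\|Lk_2\|_{L^1}=-CR^{-2}$. The second is at least $-CWR^{2\s-2}$, because $k_1$ is even. In the third the integrand is non-negative, and $k_1\ge cs^{-N-2+2\s}\zeta(\cdot/s)$ for every $s\le R/2$. Using \eqref{dual} with $\zeta(\cdot/s)$, we see that the third term is at least $cWs^{2\s-2}-Cs^{-2}$. We take $s=\lambda R$, with $\lambda=\lambda(N,\s)$ so small that
\[
-\Delta u(x_0)\ge WR^{2\s-2}-CR^{-2}.
\]
By \eqref{reduced}, either $W\le C$ or $-\Delta u(x_0)\le C$. In both cases $WR^{2\s}\le C$, and therefore $w(0)\le(4R)^{2\s}W\le C$.
\end{proof}

Every $v\in\X_0$ is bounded, uniformly continuous, and zero on $\partial\Omega$. By dominated convergence,
\begin{equation}\label{Tzero}
T(v;x,\lambda\delta(x))\to0\quad\text{as }\delta(x)\to0,\quad\text{for all }v\in\X_0\text{ and }\lambda>0.
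\end{equation}

\begin{corollary}\label{cor:int}
Let $v\in\X_0$ satisfy $-\Delta v\le K\delta^{-2}$ at the points of $\Omega$ where $Lv>0$, for some $K\ge0$. Then $(Lv)_+=o(\delta^{-2\s})$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:int} with $r=\lambda\delta(x)$ and $\lambda\le1/2$ gives
\[
\delta(x)^{2\s}Lv(x)\le CK\lambda^{2-2\s}+C\lambda^{-2\s}T(v;x,\lambda\delta(x)).
\]
Let first $\delta(x)\to0$ and then $\lambda\to0$.
\end{proof}

Without any information on $\Delta v$, a similar bound still holds at well-chosen points.

\begin{lemma}\label{lem:touch}
Let $v\in\X_0$, $x_n\in\Omega$, and $r_n:=\delta(x_n)\to0$. There are points $y_n\in\Omega$ with
\[
|y_n-x_n|=o(r_n),\qquad\Delta v(y_n)\le o(r_n^{-2}),\qquad Lv(y_n)\ge-o(r_n^{-2\s}).
\]
\end{lemma}

\begin{proof}
Let $v_n:=v(x_n+r_n\cdot)$ and $t_n:=T(v_n;0,1)+1/n$, so that $t_n\to0$ by \eqref{Tzero}. Let $e_n$ maximize $v_n(y)-\sqrt{t_n}\,|y|^2$ over $\overline{B_1}$. Then $|e_n|^2\le2\sqrt{t_n}\to0$ and, for large $n$,
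\[
v_n(e_n+y)+v_n(e_n-y)-2v_n(e_n)\le2\sqrt{t_n}\,|y|^2\quad\text{for }|y|\le1/2.
\]
Thus $\Delta v_n(e_n)\le2N\sqrt{t_n}$ and $Lv_n(e_n)\ge-C\sqrt{t_n}-Ct_n$. Take $y_n:=x_n+r_ne_n$.
\end{proof}

In the subcritical regime we also use an integral estimate. The pointwise inequality in its proof follows the method of Hedberg \cite{H}. Recall that
\begin{equation}\label{mean}
u(x)-\fint_{\partial B_t(x)}u=\frac1N\int_0^ts\,\bigg(\fint_{B_s(x)}(-\Delta u)\bigg)ds.
\end{equation}

\begin{lemma}\label{lem:morrey}
Let $0<p<1/\s$ and let $u\in\X$ satisfy $\Delta u\le K\delta^{-2}+|Lu|^p$ in $\Omega$, for some $K\ge0$. Then there is $C$ such that
\[
\int_{B_r(x)}|Lu|^p\le Cr^{N-2\s p}\quad\text{for all }x\in\Omega\text{ and }r\le\delta(x)/2.
\]
\end{lemma}

\begin{proof}
Fix an open set $D\Subset\Omega$. The constants below do not depend on it. Let
\[
\Lambda:=\sup\Big\{r^{2-N}\int_{B_r(x)}|\Delta u|:\ B_{4r}(x)\subseteq D\Big\}<\infty.
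\]
Take $B_{4r}(x)\subseteq D$. Covering $B_{3r}(x)$ by balls of radius $r/4$, we get $\int_{B_{3r}(x)}|\Delta u|\le C\Lambda r^{N-2}$. Let $M$ be the Hardy--Littlewood maximal function of $\chi_{B_{3r}(x)}\Delta u$. Polar coordinates and \eqref{mean} give
\[
|Lu(y)|\le C\big(s^{2-2\s}M(y)+s^{-2\s}\big)\quad\text{for }y\in B_{2r}(x)\text{ and }s\le r.
\]
The choice $s=(M(y)+r^{-2})^{-1/2}$ yields $|Lu|\le C(M+r^{-2})^\s$ in $B_{2r}(x)$. Since $\s p<1$, the weak $(1,1)$ inequality implies $\int_{B_{2r}(x)}M^{\s p}\le Cr^{N(1-\s p)}(\Lambda r^{N-2})^{\s p}$. Hence
\begin{equation}\label{morreyL}
\int_{B_{2r}(x)}|Lu|^p\le C(1+\Lambda)^{\s p}r^{N-2\s p}.
\end{equation}
Let $\xi$ be a standard cut-off between $B_r(x)$ and $B_{2r}(x)$. By the hypothesis,
\[
\int\xi|\Delta u|=2\int\xi(\Delta u)_+-\int u\,\Delta\xi\le Cr^{N-2}+2\int_{B_{2r}(x)}|Lu|^p.
\]
As $r$ is bounded, it follows that $\Lambda\le C(1+\Lambda)^{\s p}$, and so $\Lambda\le C$. Since $D$ is arbitrary, \eqref{morreyL} proves the claim.
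\end{proof}

\subsection{Mean traces}

We now relate mean traces to the boundary behaviour of $L\psi_{g,h}$. We start from a classical uniqueness property of spherical means.

\begin{lemma}\label{lem:balls}
Let $H$ be an open half-space and let $k\in L^\infty(\R^N)$ vanish in $H$. If $\int_{B_R(x)}k=0$ for all $x\in\partial H$ and $R>0$, then $k=0$.
\end{lemma}

\begin{proof}
Let $\tilde k$ be the sum of $k$ and of its reflection across $\partial H$, and let $U(\cdot,t):=e^{t\Delta}\tilde k$. The heat kernel is radial, so $U=0$ on $\partial H\times(0,\infty)$. The normal derivative of $U$ vanishes there by symmetry, and then all normal derivatives do, by the heat equation. As $U(\cdot,t)$ is real analytic, $U\equiv0$. Thus $\tilde k=0$, and so $k=0$.
\end{proof}

\begin{lemma}\label{lem:trace}
The function $\psi=\psi_{g,h}$ has the following properties.
\begin{enumerate}
\item $|L\psi|+\delta|\nabla L\psi|\le C\delta^{-2\s}$ in $\Omega$.
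\item If $h$ has a mean trace, then $\delta(x)^{2\s}L\psi(x)\to\kappa_0(g-\Tr h)(z)$ as $\Omega\ni x\to z\in\partial\Omega$.
\item $L\psi=o(\delta^{-2\s})$ if and only if $h$ has mean trace $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i)$, split $\psi$ by a cut-off supported in $B_{\delta(x)/2}(x)$. Use the bounds $|D^j\psi|\le C_j\delta^{-j}$ for the inner part, and differentiate the kernel for the outer one.

For the rest we argue by blow-up. Given $z_n\in\partial\Omega$ and $r_n\to0$, let $\psi_n:=\psi(z_n+r_n\cdot)$. Along a subsequence, $z_n\to z$ and $\psi_n\to\Psi$ weakly-$*$ in $L^\infty(\R^N)$. The sets $(\Omega-z_n)/r_n$ converge locally to $H:=\{y\cdot\nu>0\}$, where $\nu$ is the inner unit normal at $z$. Being harmonic, $\psi_n\to g(z)$ in $C^2_{\rm loc}(H)$. It follows that
\begin{equation}\label{blow}
L\psi_n(x)\to L\Psi(x)=c_{N,\s}\int_{\R^N\setminus H}\frac{g(z)-\Psi(y)}{|x-y|^{N+2\s}}\,dy\quad\text{for }x\in H,
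\end{equation}
and the convergence is locally uniform by $i)$.

Suppose that $\Tr h$ exists. Every point of $\partial H$ is a limit of points of $(\partial\Omega-z_n)/r_n$, so Lemma \ref{lem:balls} applies to $(\Psi-\Tr h(z))\chi_{\R^N\setminus H}$. Hence $\Psi=\Tr h(z)$ outside $H$, and $L\Psi(\nu)=\kappa_0(g-\Tr h)(z)$ by \eqref{half}. Given $x_n\to z$, choose $r_n=\delta(x_n)$ and let $z_n$ be the boundary point nearest to $x_n$. Then $(x_n-z_n)/r_n\to\nu$, and \eqref{blow} proves $ii)$. This also gives one implication in $iii)$.

Conversely, let $L\psi=o(\delta^{-2\s})$ and $k:=\Psi-g(z)$. By \eqref{blow}, $\int k(y)|x-y|^{-N-2\s}dy=0$ for all $x\in H$. We use a moment argument that goes back to Riesz \cite{R}. Since $\Delta|x|^{-a}=a(a+2-N)|x|^{-a-2}$, repeated differentiation gives
\[
\int k(y)|x-y|^{-N-2\s-2j}\,dy=0\quad\text{for }x\in H\text{ and }j=0,1,2,\dots
\]
For fixed $x\in H$, the image of the finite measure $k(y)|x-y|^{-N-2\s}dy$ under $y\mapsto|x-y|^{-2}$ thus has bounded support and zero moments, and so it vanishes. Therefore $\int_{B_R(x)}k=0$ for all $R>0$ and $x\in H$, and by continuity for $x\in\partial H$. Lemma \ref{lem:balls} gives $k=0$. In particular, $\fint_{B_{r_n}(z_n)\setminus\overline\Omega}h-g(z_n)\to0$ along the subsequence. The sequences $z_n$ and $r_n$ being arbitrary, $h$ has mean trace $g$.
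\end{proof}

\section{Barriers}

As in \cite{AC}, our bounded barriers are built from the torsion function, the solution $\tau\in\X_0$ of $-\Delta\tau=1$. By \cite[Lemma 3.2]{AC} and its proof, $|\nabla\tau|\ge c$ near $\partial\Omega$ and
\begin{equation}\label{torsion}
c\delta\le\tau\le C\delta,\qquad|\nabla\tau|+\delta|D^2\tau|\le C,\qquad-\Delta\tau^\alpha\ge c_\alpha\delta^{\alpha-2},\qquad L\chi_{\overline\Omega}\ge c\delta^{-2\s}
\end{equation}
in $\Omega$, for $\alpha\in(0,1)$. We first find a common strict supersolution for the two operators.

\begin{lemma}\label{lem:b}
There is a non-negative $b\in\X_0$ with $-\Delta b\ge1$ and $Lb\ge1$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$, and let $r:=\delta(x)$ and $q:=(\tau/\tau(x))^\alpha$, with $0<\alpha<\s$. By \eqref{torsion}, $|D^2q|\le C\alpha r^{-2}$ in $B_{r/2}(x)$ and $q(y)\le(1+C|x-y|/r)^\alpha$. Hence
\begin{align*}
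\frac{L\tau^\alpha(x)}{\tau(x)^\alpha}&=L\chi_{\overline\Omega}(x)+c_{N,\s}\pv\int_\Omega\frac{1-q(y)}{|x-y|^{N+2\s}}\,dy\\
&\ge r^{-2\s}\bigg(c-C\alpha-C\int_{|y|>1/2}\frac{(1+C|y|)^\alpha-1}{|y|^{N+2\s}}\,dy\bigg),
\end{align*}
with constants independent of $x$ and $\alpha$. The bracket is positive for small $\alpha$, and we take for $b$ a large multiple of $\tau^\alpha$.
\end{proof}

The function $b$ is fixed from now on. The next lemma deals with singular sources.

\begin{lemma}\label{lem:poisson}
Let $m:(0,\infty)\to[0,\infty)$ be continuous and non-increasing.
\begin{enumerate}
\item If $\int_0^1t\,m(t)\,dt<\infty$, there is $w\in\X_0$ with $-\Delta w\ge m(\delta)$ in $\Omega$.
\item If some $v\in\X$ satisfies $\Delta v\ge m(\delta)$ in $\Omega\cap B$, where $B$ is a ball centred on $\partial\Omega$, then $\int_0^1t\,m(t)\,dt<\infty$.
\item Let $F\ge0$ be locally H\"older continuous in $\Omega$ and let $a<2$. If $\int_{B_r(x)}F\le Cr^{N-a}$ for all $x\in\Omega$ and $r\le\delta(x)/2$, then $F\in\mathcal P$.
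\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ Let $\tau\le C_1\delta$ and $G(t):=t+\int_0^t\int_r^{\max\tau}m(s/C_1)\,ds\,dr$, which is finite by assumption. Then $G(\tau)\in\X_0$ and $-\Delta G(\tau)\ge m(\delta)|\nabla\tau|^2+1\ge c\,m(\delta)$.

$ii)$ Let $0\le\xi\in C_c^\infty(B)$ be positive at the centre of $B$, with support so small that $\delta$ is $C^2$ up to $\partial\Omega$ on it. Let $\vartheta\ge0$ be smooth, with $\vartheta(t)=0$ for $t\le1$ and $\vartheta(t)=t$ for $t\ge2$. The functions $\xi_\eps:=\eps\vartheta(\delta/\eps)\xi\in C^2_c(\Omega\cap B)$ satisfy $|\Delta\xi_\eps|\le C+C\eps^{-1}\chi_{S_{2\eps}}$. Thus $\int\xi_\eps m(\delta)\le\int v\,\Delta\xi_\eps\le C$. By Fatou's lemma $\int_\Omega\xi\,\delta\,m(\delta)<\infty$, and the coarea formula concludes.

$iii)$ Let $0\le\xi_j\uparrow1$ be cut-offs in $C_c^\infty(\Omega)$, eventually equal to $1$ on each compact subset, and let $w_j\in\X_0$ solve $-\Delta w_j=\xi_jF$. Put $\alpha:=\min\{2-a,1/2\}$. By \eqref{mean} and \eqref{torsion},
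\[
w_j(x)-\fint_{\partial B_{\delta(x)/2}(x)}w_j\le C\delta(x)^\alpha,\qquad\tau(x)^\alpha-\fint_{\partial B_{\delta(x)/2}(x)}\tau^\alpha\ge c\delta(x)^\alpha.
\]
For a large $C'$ independent of $j$, the function $w_j-C'\tau^\alpha$ therefore cannot attain its maximum in $\Omega$. So $0\le w_j\le C'\tau^\alpha$. By Harnack's convergence theorem, the increasing limit $w$ of the $w_j$ belongs to $\X_0$ and solves $-\Delta w=F$.
\end{proof}

For large solutions we need unbounded barriers. Call $\rho\in C^2(\R^N)$ a \emph{defining function} if it is positive in $\Omega$, negative outside $\overline\Omega$, constant outside a ball, and $\nabla\rho\ne0$ on $\partial\Omega$. We write $\rho^\beta$ for $\rho_+^\beta$. Estimates of the following kind are well known, see \cite[Proposition 3.2]{CFQ}. We give a proof because we need an error term that is uniform in $\beta$.

\begin{lemma}\label{lem:power}
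Let $\rho$ be a defining function and $\eta:=2\s^2/(N+3)$. There is $C$ such that
\[
\big|L\rho^\beta-\kappa_\beta|\nabla\rho|^{2\s}\rho^{\beta-2\s}\big|\le C\delta^{\beta-2\s+\eta}\quad\text{in }\Omega,\quad\text{for all }\beta\in[\s-1,0).
\]
\end{lemma}

\begin{proof}
By flattening the boundary, we have, uniformly in $\beta$,
\begin{equation}\label{intpower}
\int_{B_t(x)}\rho^\beta\le Ct^{N+\beta}\quad\text{for all }x\in\Omega\text{ and }t>0.
\end{equation}
It suffices to treat points $x$ at which $r:=\rho(x)$ is small, so that $|\nabla\rho(x)|\ge c$. Let $a(y):=\rho(x+ry)/r$ and $\ell(y):=1+\nabla\rho(x)\cdot y$. By scaling and \eqref{half}, we must show that $|L(a_+^\beta-\ell_+^\beta)(0)|\le Cr^\eta$. Note that $|D^j(a-\ell)(y)|\le Cr|y|^{2-j}$ for $j=0,1,2$, and set $R:=r^{-\s/(N+3)}$.

In a small fixed ball around the origin, $a^\beta-\ell^\beta$ has $C^2$ norm at most $Cr$, so this ball contributes at most $Cr$. By \eqref{intpower}, $\int_{B_t}(a_+^\beta+\ell_+^\beta)\le Ct^N$ for $t\ge1$, so $\R^N\setminus B_R$ contributes at most $CR^{-2\s}$. In between, the kernel is bounded. We have $|a-\ell|\le\eps:=CrR^2\le1$ in $B_R$, and both $a$ and $\ell$ increase at a rate at least $c$ along the chords of $B_R$ with direction $\nabla\rho(x)$. On each such chord, $a_+^\beta=\ell_+^\beta=0$ where $\ell<-2\eps$, and
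\[
\int_{\{|\ell|\le2\eps\}}(a_+^\beta+\ell_+^\beta)\le C\eps^{1+\beta},\qquad\int_{\{\ell>2\eps\}}|a^\beta-\ell^\beta|\le C|\beta|\eps\int_{\eps}^\infty t^{\beta-1}dt=C\eps^{1+\beta}.
\]
The total is at most $C(r+R^{-2\s}+R^{N-1}\eps^\s)\le CR^{-2\s}=Cr^\eta$.
\end{proof}

\section{Comparison principle and its consequences}

Sub- and supersolutions of \eqref{eqPhi} in an open set $D\subseteq\Omega$ are functions of $L^1_\s\cap C^2(D)$ that satisfy the corresponding inequality pointwise. The following variant of \cite[Proposition 1.2]{AC} allows both of them to blow up.

\begin{lemma}\label{lem:cp}
Let $\underline u$ and $\overline u$ be a sub- and a supersolution of \eqref{eqPhi} in $D$. If $\underline u\le\overline u$ a.e.\ outside $D$ and $\limsup_{D\ni x\to\partial D}(\underline u-\overline u)(x)\le0$, then $\underline u\le\overline u$ in $D$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the function $\underline u-\overline u-\eps b$ has a positive global maximum at a point of $D$. At that point $-\Delta\underline u\ge-\Delta\overline u+\eps$ and $L\underline u\ge L\overline u$. As $\Phi$ is non-decreasing, this contradicts the two differential inequalities.
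\end{proof}

Thanks to Proposition \ref{prop:int}, the method of sub- and supersolutions works with no growth condition on $\Phi$.

\begin{proposition}\label{prop:perron}
Let $\psi\in L^1_\s\cap C^2(\Omega)$. For $n\ge1$, let $\underline u_n$ and $\overline u_n$ be sub- and supersolutions of \eqref{eqPhi} in $\Omega$, with $\underline u_n\le\psi\le\overline u_n$ in $\R^N$. Then \eqref{eqPhi} has a solution $u\in L^1_\s\cap C^2(\Omega)$ such that $u=\psi$ in $\R^N\setminus\Omega$ and $\underline u_n\le u\le\overline u_n$ for all $n$.
\end{proposition}

\begin{proof}
Exhaust $\Omega$ by increasing smooth open sets $\Omega_j\Subset\Omega$. Choose $k_j\ge j$ larger than $|L\underline u_n|$ and $|L\overline u_n|$ on $\Omega_j$ for all $n\le j$, and set $\Phi^j(t):=\Phi(\max\{-k_j,\min\{t,k_j\}\})$.

Fix $\theta$ as in \eqref{holder} and $q>N/(1-\theta)$. Let $Y$ be the space of $C^{1,\theta}(\overline{\Omega_j})$ functions that vanish on $\partial\Omega_j$, extended by zero. For $v\in Y$, let $\mathcal Sv\in W^{2,q}(\Omega_j)\cap W^{1,q}_0(\Omega_j)$ solve
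\[
-\Delta\mathcal Sv=f+\Delta\psi-\Phi^j(L\psi+Lv)\quad\text{in }\Omega_j.
\]
The right-hand side is bounded independently of $v$ and, by dominated convergence, depends continuously on $v$ in $L^q(\Omega_j)$. By the $W^{2,q}$ estimates \cite[Chapter 9]{GT}, $\mathcal S:Y\to Y$ is continuous with relatively compact range. Schauder's theorem gives a fixed point $v_j$. The function $u_j:=\psi+v_j$ solves
\[
-\Delta u_j+\Phi^j(Lu_j)=f\quad\text{in }\Omega_j,
\]
and belongs to $C^2(\Omega_j)$ by \eqref{holder} and elliptic regularity. For $n\le j$, the functions $\underline u_n$ and $\overline u_n$ are sub- and supersolutions of this equation. Lemma \ref{lem:cp} gives $\underline u_n\le u_j\le\overline u_n$.

In particular, $|u_j|\le|\underline u_1|+|\overline u_1|$. Since $t\,\Phi^j(t)\ge0$, we have $\min\{-\Delta u_j,Lu_j\}\le|f|$ in $\Omega_j$, and the same holds for $-u_j$. By Proposition \ref{prop:int}, $Lu_j$ is bounded on compact subsets of $\Omega$, uniformly for large $j$. The equation then gives the same for $\Delta u_j$. Consequently $u_j$ is locally bounded in $C^{1,\theta}$, and $Lu_j$ in a H\"older space by \eqref{holder}. By the Schauder estimates a subsequence converges in $C^2_{\rm loc}(\Omega)$, and by dominated convergence also in $L^1_\s$. The limit has the required properties.
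\end{proof}

It is therefore enough to solve the Dirichlet problem up to two kinds of errors, one for each operator.

\begin{corollary}\label{cor:crit}
Let $\psi\in\X$. Suppose that there are a superharmonic $w\in\X_0$ and a continuous function $e\ge0$ on $\Omega$, with $e=o(\delta^{-2\s})$, such that
\[
-\Delta\psi+\Phi(L\psi+e)-f\ge\Delta w\qquad\text{and}\qquad-\Delta\psi+\Phi(L\psi-e)-f\le-\Delta w\qquad\text{in }\Omega.
\]
Then \eqref{eqPhi} has a solution $u\in\psi+\X_0$.
\end{corollary}

\begin{proof}
We have $w\ge0$, and Corollary \ref{cor:int} applied to $-w$ gives $(Lw)_-=o(\delta^{-2\s})$. Let
\[
w_n:=w+n^{-1}\chi_{\overline\Omega}+M_nb,\qquad M_n\ge0.
\]
By \eqref{torsion}, $Lw_n\ge e$ in a strip $S_t$ that does not depend on $M_n$. For large $M_n$ this holds in all of $\Omega$. Since also $-\Delta w_n\ge-\Delta w$, the functions $\psi-w_n$ and $\psi+w_n$ are a sub- and a supersolution. Proposition \ref{prop:perron} gives a solution with $u=\psi$ outside $\Omega$ and $|u-\psi|\le w_n$ for all $n$. As $w_n\to1/n$ at $\partial\Omega$, we conclude that $u-\psi\in\X_0$.
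\end{proof}

\section{Existence. Sufficiency in Theorems \ref{thm:super}, \ref{thm:sub}, and \ref{thm:gen}}\label{sec:ex}

In each case we exhibit $\psi$, $e$, and $w$ as in Corollary \ref{cor:crit}.

\subsection{The critical and supercritical regimes}\label{sub:super}

We begin with Theorem \ref{thm:super}$.iii$. Let $u_1$ be the solution with data $(f,g_1,h_1)$ and let $\varphi:=\psi_{g-g_1,h-h_1}$. If $h-h_1$ has mean trace $g-g_1$, then $e:=|L\varphi|=o(\delta^{-2\s})$ by Lemma \ref{lem:trace}. Corollary \ref{cor:crit} applies with $\psi:=u_1+\varphi$ and $w:=0$, and gives a solution with data $(f,g,h)$.

Now let $f$ be as in part $ii)$, and set $g_1:=\kappa_0^{-1}\Phi_p^{-1}(f_0)$ and $\psi:=\psi_{g_1,0}$. By Lemma \ref{lem:trace}$.ii$,
\[
e:=|L\psi-\Phi_p^{-1}(f)|=o(\delta^{-2\s}).
\]
Corollary \ref{cor:crit} with $w=0$ shows that \eqref{prob} is solvable with data $(f,g_1,0)$. Hence both implications of $ii)$ follow from those of $iii)$. Part $i)$ is the case $f_0=0$.

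\subsection{The subcritical regime}

Let $f$ be as in Theorem \ref{thm:sub}. As the equation is odd, we may assume that $f\ge-K\delta^{-2}$. Suppose that $f=-\Delta v$ with $v\in\X_0$, and let $\psi:=v+\psi_{g,h}$. Then $\Delta\psi=-f\le K\delta^{-2}$. Lemmas \ref{lem:morrey} and \ref{lem:poisson}$.iii$, together with \eqref{holder}, give $w\in\X_0$ with $-\Delta w=|L\psi|^p$. Corollary \ref{cor:crit} applies with $e=0$.

\subsection{General nonlinearities}\label{sub:gen}

In the setting of Theorem \ref{thm:gen}, write $f=-\Delta v$ with $v\in\X_0$ and set $\psi:=v+\psi_{g,h}$. Corollary \ref{cor:int} applied to $\pm v$ gives $Lv=o(\delta^{-2\s})$. By Lemma \ref{lem:trace},
\begin{equation}\label{Lpsi}
|L\psi|\le C_0\delta^{-2\s},\qquad\text{and}\qquad\delta^{2\s}L\psi\to\kappa_0(g-\Tr h)\text{ at }\partial\Omega\ \text{ if $\Tr h$ exists}.
\end{equation}
Since $-\Delta\psi=f$, we need $\Phi(L\psi-e)\le-\Delta w$ and $\Phi(L\psi+e)\ge\Delta w$.

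If $I_+<\infty$, a change of variables shows that $m(t):=\Phi(C_0t^{-2\s})$ satisfies $\int_0^1t\,m(t)\,dt<\infty$. The first inequality then holds with $e=0$ and $w$ from Lemma \ref{lem:poisson}$.i$. If instead $g\le\Tr h$, it holds with $e=(L\psi)_+=o(\delta^{-2\s})$ and $w=0$. Symmetrically, the second inequality can be achieved if $I_-<\infty$ or $g\ge\Tr h$. The sum of the two pairs $(e,w)$ satisfies both. This proves part $i)$ and the sufficiency in part $ii)$.

\section{Non-existence. Necessity in Theorems \ref{thm:super}, \ref{thm:sub}, and \ref{thm:gen}}\label{sec:nonex}

\begin{proof}[End of the proof of Theorem \ref{thm:super}]
By Subsection \ref{sub:super}, only the necessity in $iii)$ is left. Let $u$ and $u_1$ be solutions with data $(f,g,h)$ and $(f,g_1,h_1)$. Put $\varphi:=\psi_{g-g_1,h-h_1}$ and $v:=u-u_1-\varphi\in\X_0$, so that
\[
\Delta v=\Phi_p(Lu_1+L\varphi+Lv)-\Phi_p(Lu_1)\quad\text{in }\Omega.
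\]
By Lemma \ref{lem:trace}$.iii$, we must show that $L\varphi=o(\delta^{-2\s})$. If not, after possibly exchanging $u$ and $u_1$, there are points $x_n$ with $r_n:=\delta(x_n)\to0$ and $L\varphi(x_n)\ge2cr_n^{-2\s}$. Let $y_n$ be given by Lemma \ref{lem:touch}. By Lemma \ref{lem:trace}$.i$, $(L\varphi+Lv)(y_n)\ge cr_n^{-2\s}$ for large $n$. Since $p\ge1$, we have $\Phi_p(a+t)-\Phi_p(a)\ge2^{1-p}t^p$ for all $a\in\R$ and $t\ge0$. Thus
\[
2^{1-p}c^pr_n^{-2\s p}\le\Delta v(y_n)\le o(r_n^{-2}),
\]
which is impossible because $\s p\ge1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sub}]
Assume again that $f\ge-K\delta^{-2}$, and let $u$ solve \eqref{prob}. Then $\Delta u\le K\delta^{-2}+|Lu|^p$, so Lemmas \ref{lem:morrey} and \ref{lem:poisson}$.iii$ give $w\in\X_0$ with $-\Delta w=|Lu|^p$. By Corollary \ref{cor:crit}, with $\Phi$, $\psi$, and $e$ all zero, there is $v\in\X_0$ with $-\Delta v=\Phi_p(Lu)$. Hence $f=-\Delta(u-\psi_{g,h}+v)\in\mathcal P$.

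We now show that the one-sided bound is needed when $p>1$. The periodic function equal to $2$ on a third of its period and to $-1$ on the rest has zero mean, while its image under $\Phi_p$ has positive mean. By approximation in $L^p$, there is a real trigonometric polynomial $Q(t)=\sum_{j\ne0}a_je^{ijt}$ with $\fint_0^{2\pi}\Phi_p(Q)>0$. Let $P(t):=\sum_{j\ne0}|j|^{-2\s}a_je^{ijt}$. Take pairwise disjoint balls $B^k\Subset\Omega$ that shrink to a boundary point and non-zero $\xi_k\in C_c^\infty(B^k)$ with $0\le\xi_k\le1$. Define
\[
u(x):=\sum_{k\ge1}2^{-k}\xi_k(x)P(\lambda_kx_1),
\]
which belongs to $\X_0$ for any choice of $\lambda_k>0$. By the Fourier transform,
\[
\lambda^{-2\s}L\big(\xi_kP(\lambda x_1)\big)-\xi_kQ(\lambda x_1)\to0\quad\text{uniformly, as }\lambda\to\infty.
\]
On the support of $\xi_k$, the contribution of the other summands to $Lu$ is bounded independently of all frequencies. Therefore
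\[
\lambda_k^{-2\s p}\int\xi_k\Phi_p(Lu)\to2^{-kp}\Big(\int\xi_k^{1+p}\Big)\fint_0^{2\pi}\Phi_p(Q)>0\quad\text{as }\lambda_k\to\infty,
\]
uniformly in the other frequencies. Choose each $\lambda_k$ so that $\int\xi_k\Phi_p(Lu)\ge k\|\Delta\xi_k\|_{L^1}$. Then $\Phi_p(Lu)$ is not the Laplacian of a bounded function. Thus $f:=-\Delta u+\Phi_p(Lu)$, which is locally H\"older continuous, does not belong to $\mathcal P$, although $u$ solves \eqref{prob} with data $(f,0,0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:gen}]
Let $u$ be a solution and suppose that $g(z)>\Tr h(z)$ at some $z\in\partial\Omega$. We show that $I_+<\infty$; the other case is symmetric. With $\psi$ as in Subsection \ref{sub:gen}, the function $V:=u-\psi\in\X_0$ satisfies $\Delta V=\Phi(L\psi+LV)$. By \eqref{Lpsi}, $L\psi\ge2c\delta^{-2\s}$ near $z$.

Given any $r_n\to0$, apply Lemma \ref{lem:touch} to $V$ and to the points at distance $r_n$ from $z$ along the inner normal. For large $n$, this gives $\Phi(cr_n^{-2\s})\le\Delta V(y_n)\le o(r_n^{-2})$. Hence $\Phi(t)\le C(1+t^{1/\s})$ for $t\ge0$. At the points of $\Omega$ where $LV<0$, we then have
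\[
\Delta V\le\Phi(C_0\delta^{-2\s})\le C\delta^{-2}.
\]
Corollary \ref{cor:int} applied to $-V$ yields $(LV)_-=o(\delta^{-2\s})$. So $\Delta V\ge\Phi(c\delta^{-2\s})$ near $z$. By Lemma \ref{lem:poisson}$.ii$, $\int_0^1t\,\Phi(ct^{-2\s})\,dt<\infty$, which means that $I_+<\infty$.
\end{proof}

\section{Boundary blow-up solutions. Proof of Theorem \ref{thm:large}}\label{sec:large}

In this section $\Phi=\Phi_p$ and $f=0$, and all functions vanish outside $\overline\Omega$. Fix a defining function $d$ that equals $\delta$ in $\Omega$ near $\partial\Omega$.

The function $b$ lets us check differential inequalities near the boundary only. Indeed, let $|\Delta v|+|Lv|\le M$ in $\Omega\setminus S_t$. If $v$ is a supersolution in $S_t$, then $v+Mb$ is one in $\Omega$. Likewise, since $s^p\le1+s^q$ for $s\ge0$ and $q\ge p$,
\begin{equation}\label{glob}
\Delta v\ge(Lv)_+^q\text{ in }S_t\text{ for some }q\ge p\quad\Longrightarrow\quad v-(M+1)b\text{ is a subsolution in }\Omega.
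\end{equation}

We first prove a rough lower bound. It requires bounded subsolutions, whose jump across $\partial\Omega$ has to be compensated by the Laplacian in a thin layer. The same difficulty is met in \cite{MP}.

\begin{lemma}\label{lem:lower}
Let $q\in[p_*,1/\s)$ and $0<p\le q$. Every solution of \eqref{large} satisfies $u\ge c\delta^{\gamma(q)}$ near $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma:=\gamma(q)\in[\s-1,0)$ and $\alpha:=\min\{1/2,2-2\s q\}$. For $\lambda>0$, set
\[
\zeta(s):=(s^\alpha+\lambda)^{\gamma/\alpha}\qquad\text{and}\qquad\omega(s):=\frac{s^\alpha}{s^\alpha+\lambda}\in(0,1).
\]
Direct computations give $\zeta(s/2)\le2\zeta(s)$ and
\[
s\zeta'=\gamma\omega\zeta,\qquad s^2\zeta''=|\gamma|\omega\zeta\big(1-\alpha(1-\omega)+|\gamma|\omega\big),\qquad\zeta^{q-1}s^{2-2\s q}=\omega^{(2-2\s q)/\alpha}\le\omega.
\]
Let $v_\lambda:=\zeta(d)\chi_\Omega$. For $x$ in a strip $S_t$, with $t$ and all constants independent of $\lambda$, we get $\Delta v_\lambda\ge c\,\omega(\delta)v_\lambda\delta^{-2}$ at $x$, and $|D^2v_\lambda|\le Cv_\lambda(x)\delta(x)^{-2}$ in $B_{\delta(x)/2}(x)$. As $v_\lambda\ge0$, the latter bound implies $Lv_\lambda\le Cv_\lambda\delta^{-2\s}$ at $x$. Hence
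\[
(Lv_\lambda)_+^q\le Cv_\lambda^q\delta^{-2\s q}\le C\omega(\delta)v_\lambda\delta^{-2}\le C\Delta v_\lambda\quad\text{in }S_t.
\]
In $\Omega\setminus S_t$, both $\Delta v_\lambda$ and $Lv_\lambda$ are bounded uniformly in $\lambda$, because $0\le v_\lambda\le d^\gamma\in L^1(\R^N)$. Since $q>1$, \eqref{glob} gives $c$ and $K$, independent of $\lambda$, such that $cv_\lambda-Kb$ is a subsolution. It is bounded, so it lies below $u$ by Lemma \ref{lem:cp}. Now let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For $\beta\in(\s-1,0)$, Lemma \ref{lem:power} shows that $V_\beta:=d^\beta+K_\beta b$, with $K_\beta$ large, satisfies
\begin{equation}\label{V}
c\delta^\beta\le V_\beta\le C\delta^\beta,\qquad LV_\beta\ge c\delta^{\beta-2\s},\qquad\Delta V_\beta\le C\delta^{\beta-2}\qquad\text{in }\Omega,
\end{equation}
with constants depending on $\beta$. Fix $\mu\in(\s-1,0)$ with $\mu\le\s-1+\eta$. If $p>p_*$, we take $\mu$ so close to $\s-1$ that $(2\s-\mu)p\ge3-\s$, and then
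\begin{equation}\label{mu}
\delta^{\s-3}\le C\delta^{(\mu-2\s)p}\quad\text{in }\Omega.
\end{equation}
Since $\kappa_{\s-1}=0$, every defining function $\rho$ satisfies
\begin{equation}\label{almost}
|L\rho^{\s-1}|\le C\delta^{\mu-2\s}\qquad\text{and}\qquad|\Delta\rho^{\s-1}|\le C\delta^{\s-3}\qquad\text{in }\Omega.
\end{equation}

\smallskip\noindent\emph{Step 1: non-existence for $p\le p_*$.}
Suppose that $u$ is a solution. As $\gamma(p_*)=\s-1$, Lemma \ref{lem:lower} gives $u\ge c\delta^{\s-1}$ near $\partial\Omega$. For $\s-1<\beta\le(\s-1+\mu)/2$, let $Z_\beta:=d^\beta-KV_\mu$. By Lemma \ref{lem:power} and \eqref{V}, we can fix first $K$, then $t\le1$, and then $M$, all independent of $\beta$, so that
\[
LZ_\beta\le\kappa_\beta\delta^{\beta-2\s}\ \text{ and }\ \Delta Z_\beta\ge c\delta^{\beta-2}\ \text{ in }S_t,\qquad|\Delta Z_\beta|+|LZ_\beta|\le M\ \text{ in }\Omega\setminus S_t.
\]
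We have $(\beta-2\s)p_*\ge\beta-2$, and $\kappa_\beta\to0$ as $\beta\downarrow\s-1$. Given $A\ge1$, it follows that $\Delta(AZ_\beta)\ge(L(AZ_\beta))_+^{p_*}$ in $S_t$ for $\beta$ close to $\s-1$. By \eqref{glob}, $AZ_\beta-(AM+1)b$ is a subsolution. It is $o(\delta^{\s-1})$, hence it lies below $u$. Letting $\beta\downarrow\s-1$, we obtain
\[
u\ge A\big(d^{\s-1}-KV_\mu-(M+1)b\big)\quad\text{in }\Omega,\quad\text{for every }A\ge1.
\]
The bracket is positive near $\partial\Omega$, so this is impossible.

\smallskip\noindent\emph{Step 2: proof of $i)$.}
Let $p>p_*$ and let $\rho$ be a defining function. By \eqref{V}--\eqref{almost}, the functions $U^\pm:=\rho^{\s-1}\pm AV_\mu$ satisfy
\[
\pm\big(-\Delta U^\pm+\Phi_p(LU^\pm)\big)\ge-CA\delta^{\s-3}+(cA-C)^p\delta^{(\mu-2\s)p}\ge0\quad\text{in }\Omega
\]
for all large $A$, because $p>1$. Choose smooth positive functions $\phi_n^\pm$ on $\R^N$, constant outside a ball, with $\phi_n^-<\phi<\phi_n^+\le\phi_n^-+1/n$ on $\partial\Omega$. Then $(\phi_n^\pm)^{1/(\s-1)}d$ are defining functions. For large $A_n$, the functions $\phi_n^-d^{\s-1}-A_nV_\mu$ and $\phi_n^+d^{\s-1}+A_nV_\mu$ are thus a sub- and a supersolution, and they enclose $\psi:=\psi_{\phi,0}\,d^{\s-1}$. Proposition \ref{prop:perron} gives a solution that lies between them for all $n$. Since $V_\mu=o(\delta^{\s-1})$, it satisfies $\delta^{1-\s}u\to\phi$ at $\partial\Omega$.

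\smallskip\noindent\emph{Step 3: the sharp lower bound.}
From now on $p_*<p<1/\s$ and $\gamma=\gamma(p)\in(\s-1,0)$. By Lemma \ref{lem:power}, near $\partial\Omega$ and uniformly for $\beta$ near $\gamma$, we have $\Delta d^\beta>0$ and
\[
\frac{\Phi_p(L(Ad^\beta))}{\Delta(Ad^\beta)}=A^{p-1}\bigg(\frac{\kappa_\beta^p}{\beta(\beta-1)}+O(\delta^\eta)\bigg)\delta^{(p-1)(\beta-\gamma)}.
\]
Hence, given $0<A_1<A_*<A_2$, there are $K$ and $\eps_0>0$ such that
\begin{equation}\label{sharp}
\begin{aligned}
&A_1d^\beta-Kb\ \text{ is a subsolution for }\beta\in[\gamma,\gamma+\eps_0],\\
&A_2d^\beta+Kb\ \text{ is a supersolution for }\beta\in[\gamma-\eps_0,\gamma].
\end{aligned}
\end{equation}
Taking $\beta=\gamma$ and $\psi=A_*d^\gamma$ in Proposition \ref{prop:perron}, we find a solution of \eqref{large} that is $O(\delta^\gamma)$, hence $o(\delta^{\s-1})$. Let now $u$ be any solution. Lemma \ref{lem:lower} with $q=p$ allows us to compare $u$ with the subsolutions in \eqref{sharp} for $\beta>\gamma$. Letting $\beta\downarrow\gamma$, we get $u\ge A_1d^\gamma-Kb$. As $A_1<A_*$ is arbitrary, $\liminf\delta^{-\gamma}u\ge A_*$.

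\smallskip\noindent\emph{Step 4: the sharp upper bound.}
Let $u=o(\delta^{\s-1})$ be a solution. For $\eps,\lambda,A>0$, consider
\[
U:=\eps d^{\s-1}+\lambda V_\mu+AV_\gamma,\qquad\text{and set}\qquad X:=\lambda\delta^{\mu-\gamma}.
\]
Recall that $(\gamma-2\s)p=\gamma-2$. If $\eps/\lambda$ is small, then \eqref{V}--\eqref{almost} give
\[
\Phi_p(LU)\ge c(X^p+A^p)\delta^{\gamma-2}\qquad\text{and}\qquad\Delta U\le C\big(\eps\lambda^{-p}X^p+X+A\big)\delta^{\gamma-2}
\]
in $\Omega$, with constants independent of $\eps$, $\lambda$, and $A$. Since $p>1$, we can fix $A$ so that $C(s+A)\le\frac c2(s^p+A^p)$ for all $s\ge0$. Then, for every $\lambda$ and all small $\eps$, the function $U$ is a supersolution, and $u\le U$ by Lemma \ref{lem:cp}. Letting $\eps\downarrow0$ and then $\lambda\downarrow0$, we find $u\le AV_\gamma\le C\delta^\gamma$. We can now compare $u$ with the supersolutions in \eqref{sharp} for $\beta<\gamma$. As in Step 3, we obtain $\limsup\delta^{-\gamma}u\le A_*$. Thus $\delta^{-\gamma}u\to A_*$.

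\smallskip\noindent\emph{Step 5: uniqueness.}
Let $u$ be as in Step 4 and $v:=u-A_*d^\gamma=o(\delta^\gamma)$. At the points where $Lv<0$,
\[
\Delta v\le\Phi_p(A_*Ld^\gamma)-A_*\Delta d^\gamma=o(\delta^{\gamma-2}).
\]
Moreover, $|v|\le\eps d^\gamma+C_\eps$ for every $\eps>0$, so \eqref{intpower} gives $T(v;x,\delta(x)/2)=o(\delta(x)^\gamma)$. Proposition \ref{prop:int} applied to $-v$ yields $(Lv)_-=o(\delta^{\gamma-2\s})$. Therefore $Lu>0$ near $\partial\Omega$, and $Lu\ge-M$ in $\Omega$ for some $M\ge0$.

For $\eps>0$, let $u_\eps:=(1+\eps)u+\eps Mb$. Where $Lu\ge0$ we have $Lu_\eps\ge(1+\eps)Lu$, and where $Lu<0$ we have $Lu_\eps\ge Lu$. In both cases $\Phi_p(Lu_\eps)\ge(1+\eps)\Phi_p(Lu)\ge\Delta u_\eps$, so $u_\eps$ is a supersolution. By Step 4 and Lemma \ref{lem:cp}, any other solution $\tilde u=o(\delta^{\s-1})$ lies below $u_\eps$. Thus $\tilde u\le u$, and equality follows by symmetry.
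\end{proof}

\section{Comments and open questions}

Three questions are not settled by the results above.

\begin{enumerate}
\item For $p\ge1/\s$ and any $f$, Theorem \ref{thm:super}$.iii$ shows that the admissible pairs $(g,h)$ form either the empty set or a translate of the linear space $\{\Tr h=g\}$. When $\delta^{2\s p}f$ has no continuous boundary values, we have no explicit criterion to tell the two cases apart.

\item Theorem \ref{thm:gen} does not cover exterior data without a mean trace when $I_+$ or $I_-$ is infinite. For nonlinearities that grow like $t^{1/\s}/\log t$, we expect the answer to depend on the set of scales at which the averages of $h$ differ from $g$.

\item We have not proved that the solutions in Theorem \ref{thm:large}$.i$ are determined by $\phi$. A classification of all large solutions through a boundary trace of $\delta^{1-\s}u$ remains to be found.
\end{enumerate}

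\end{document}
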